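\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\twopl}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Decidable objects and exact completions of toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
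We characterize the elementary toposes whose exact completion is again a topos. They are the Boolean toposes that satisfy a form of Blass's axiom of small violations of choice. In particular, the exact completion of a Grothendieck topos $\calE$ is a topos if and only if $\calE$ is Boolean, and it is then a Grothendieck topos. Earlier characterizations required $\calE$ to be locally connected or to have enough points. The starting point is an argument about decidable objects that also applies to extensive categories which are not toposes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The exact completion $\calC_{\ex}$ of a category $\calC$ with finite limits was constructed in \cite{CarboniMagno}. Its objects may be pictured as the `setoids' of $\calC$, in which equalities come with proofs. Many toposes are of this form, among them the presheaf toposes on small categories with finite limits and the effective topos \cite{Carboni95, RobinsonRosolini}. On the other hand, the construction does not preserve the property of being a topos. The completion of a topos is always locally cartesian closed \cite{CarboniRosolini}, but it may lack a subobject classifier. So one asks: \emph{which toposes have an exact completion that is a topos?}

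Menni \cite{Menni2000, Menni2003} showed that these are the toposes with a \emph{generic proof} (Definition~\ref{DefGenericProof}), and the problem became that of recognizing them. A topos in which epimorphisms split has a generic proof. A presheaf topos has one if and only if it is Boolean. The strongest results that we know of are in \cite{Menni2007}, where it is proved that, in a cocomplete topos with a generic proof, every indecomposable object is an atom. This solves the problem for locally connected Grothendieck toposes, improving on results of Lawvere--Schanuel and of Hofstra. The same paper solves it for Grothendieck toposes with enough points. These results do not reach toposes that lack both indecomposable objects and points, nor those that lack infinite coproducts. To our knowledge, the problem has remained open even for localic toposes, and it was not known whether a non-Boolean topos can have a generic proof.

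The purpose of this paper is to solve the problem for all elementary toposes. We prove that every topos with a generic proof is Boolean (Theorem~\ref{ThmBoolean}). We then prove that a Boolean topos has a generic proof if and only if it has an object $\Theta$ such that every object is a subquotient of ${W \times \Theta}$ for some well-ordered $W$ (Theorem~\ref{ThmMain}). For models of ZF this is the axiom of \emph{small violations of choice} of \cite{Blass79}. The second condition is automatic in Boolean Grothendieck toposes, so the exact completion of a Grothendieck topos $\calE$ is a topos if and only if $\calE$ is Boolean (Corollary~\ref{CorGrothendieck}).

One step in Section~\ref{SecDecidable} uses an observation from \cite{Menni2022}, which deals with the unrelated question of when a geometric morphism is locally connected. The observation exploited there is that a pullback over a decidable object is a pullback of a summand, and Booleanness is assumed in order to supply decidable objects. Here we use the observation to \emph{derive} Booleanness. In Section~\ref{SecDecidable}, a generic proof and the pigeonhole principle exhibit an arbitrary diagonal as a pullback over a large decidable object. An elementary topos need not have large decidable objects, so in Section~\ref{SecBoolean} we rework the argument with an object that is only decidable among the $\neg\neg$-sheaves. The result of \cite{Menni2022} is used again in Section~\ref{SecBounded}, to identify what the completed topos classifies.

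\begin{remark}
Several ingredients are classical. Theorem~\ref{ThmBoolean} generalizes Diaconescu's theorem \cite{Diaconescu}, and its proof contains the case distinction of \cite{Diaconescu, GoodmanMyhill}. Lemma~\ref{LemTower} is Zermelo's tower argument \cite{Zermelo}, in the form associated with Bourbaki and Witt. The fact that it yields explicit witnesses for Cantor's theorem is discussed in \cite{Kanamori}. The way towers and least indices are used in Section~\ref{SecSVC} is familiar from the set theory of weak choice principles \cite{Levy, Blass79}.
\end{remark}

For toposes and their internal language we refer to \cite{elephant}. `Topos' means elementary topos, and no natural numbers object is assumed. The category $\Set$ satisfies the axiom of choice. The remaining background is as follows.

The objects of $\calC_{\ex}$ are the pseudo-equivalence relations ${R \rightrightarrows A}$ in $\calC$. There is a full embedding ${\iota : \calC \rightarrow \calC_{\ex}}$ that preserves finite limits, and the object ${R \rightrightarrows A}$ is the coequalizer of ${\iota R \rightrightarrows \iota A}$. A map from ${\iota X}$ to this object is a class of maps ${X \rightarrow A}$, where $g$ and $h$ are identified if ${\twopl{g}{h}}$ factors through $R$. The subobjects of ${\iota X}$ form the poset reflection of ${\calC/X}$. For exact $\calD$, composition with $\iota$ is an equivalence from exact functors ${\calC_{\ex} \rightarrow \calD}$ to finite-limit preserving functors ${\calC \rightarrow \calD}$. See \cite{CarboniMagno, Carboni95}.

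\begin{definition}\label{DefGenericProof}
A \emph{generic proof} in a category with finite limits is a map ${\theta : \Theta \rightarrow \Lambda}$ with the following property: for every ${f : Y \rightarrow X}$ there is a ${\nu : X \rightarrow \Lambda}$ such that $f$ and the pullback ${\nu^* \theta}$ factor through each other.
\end{definition}

\begin{theorem}[\cite{Menni2003}]\label{ThmMenni}
If $\calC$ has finite limits then $\calC_{\ex}$ is a topos if and only if $\calC$ has weak dependent products and a generic proof. In particular, the exact completion of a topos $\calE$ is a topos if and only if $\calE$ has a generic proof.
\end{theorem}

In an extensive category, the injections of binary coproducts are called \emph{summands}, and they are stable under pullback. An object is \emph{decidable} if its diagonal is a summand. The first item below is therefore immediate, and the second is \cite[Proposition~2.1]{Menni2022}.

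\begin{lemma}\label{LemDecidable}
Let $\calC$ and $\calD$ be extensive categories with finite limits.
\begin{enumerate}
\item The equalizer of two maps into a decidable object is a summand.
\item A functor ${\calC \rightarrow \calD}$ that preserves finite products and finite coproducts preserves pullbacks over decidable objects.
\end{enumerate}
\end{lemma}

\section{Decidable objects and generic proofs}
\label{SecDecidable}

Generic proofs will be used only through the next lemma. It says that we may choose representatives in the fibres of any map, provided that the choice is allowed to depend on a parameter in the fixed object $\Theta$.

\begin{lemma}\label{LemRepresentatives}
Let ${\theta : \Theta \rightarrow \Lambda}$ be a generic proof in a category with finite limits. For every ${f : Y \rightarrow X}$ there are maps ${s : Y \rightarrow \Theta}$ and ${e : Y \rightarrow Y}$ such that ${f e = f}$ and, for all generalized elements $y$, $y'$ of $Y$,
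\[ f y = f y' \quad\text{and}\quad s y = s y' \qquad\text{imply}\qquad e y = e y'. \]
\end{lemma}
\begin{proof}
Take $\nu$ as in Definition~\ref{DefGenericProof} and let ${Q = X \times_{\Lambda} \Theta}$. There are maps ${c : Y \rightarrow Q}$ and ${r : Q \rightarrow Y}$ over $X$. The first one has the form ${c = \twopl{f}{s}}$, and we put ${e = r c}$.
\end{proof}

\begin{proposition}\label{PropExtensive}
Let $\calC$ be a locally small and complete category with small coproducts that are disjoint and stable under pullback. If $\calC$ has a generic proof then every object of $\calC$ is decidable.
\end{proposition}
\begin{proof}
Let ${\theta : \Theta \rightarrow \Lambda}$ be a generic proof, let $Z$ be an object and put ${V = Z \times Z}$. Choose a set $I$ of cardinality greater than that of ${\calC(V, \Theta)}$. The copower ${D = \sum_{i \in I} 1}$ is decidable, because ${D \times D \cong \sum_{(i,j) \in I \times I} 1}$.

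For ${i \in I}$ let ${h_i : V \rightarrow Z^I}$ be the map whose $i$-th component is the first projection, all the other components being the second projection. If ${i \neq j}$ then the equalizer of $h_i$ and $h_j$ is the diagonal of $Z$. Let ${Y = \sum_{i \in I} V \cong D \times V}$, and define
\[ f : Y \rightarrow V \times Z^I \qquad\text{by}\qquad f \, \inj_i = \twopl{id}{h_i}. \]
Take $s$ and $e$ as in Lemma~\ref{LemRepresentatives}. As ${f e = f}$, the map $e$ commutes with the projection to $V$. So ${e \, \inj_i = \twopl{a_i}{id}}$ for some ${a_i : V \rightarrow D}$.

By the choice of $I$ there are ${i \neq j}$ such that ${s \, \inj_i = s \, \inj_j}$. For these indices, and any generalized element $v$ of $V$,
\[ a_i v = a_j v \iff e \, \inj_i v = e \, \inj_j v \iff f \, \inj_i v = f \, \inj_j v \iff h_i v = h_j v. \]
The middle equivalence holds from left to right because ${f e = f}$, and from right to left by Lemma~\ref{LemRepresentatives}. In other words, there is a pullback
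\[\xymatrix{
Z \ar[d]_-{\Delta} \ar[rr] && D \ar[d]^-{\Delta} \\
Z \times Z \ar[rr]_-{\twopl{a_i}{a_j}} && D \times D
}\]
and so the diagonal of $Z$ is a summand by Lemma~\ref{LemDecidable}(1).
\end{proof}

\begin{corollary}
A Grothendieck topos with a generic proof is Boolean.
\end{corollary}
\begin{proof}
The object $\Omega$ is decidable by Proposition~\ref{PropExtensive}, and every monomorphism is an equalizer of two maps into $\Omega$.
\end{proof}

\begin{example}[Spaces, posets and categories]
The categories of topological spaces, of posets and of small categories satisfy the hypotheses on $\calC$ in Proposition~\ref{PropExtensive}. The Sierpi\'nski space and the two-element chain are not decidable. So none of the three exact completions is a topos.
\end{example}

\begin{example}[Families in a frame]
Let $H$ be a non-trivial frame and let $\calC$ be the category of set-indexed families of elements of $H$. Its exact completion is the topos of presheaves on $H$ \cite{Carboni95}, so Proposition~\ref{PropExtensive} applies. The monomorphism between singleton families given by ${\bot \leq \top}$ is not a summand. So, outside toposes, we cannot conclude that all subobjects are complemented.
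\end{example}

\begin{example}[Non-example: partitioned assemblies]\label{ExPAsm}
The category of partitioned assemblies is extensive, and its exact completion is the effective topos \cite{RobinsonRosolini}. So it has a generic proof, although the codiscrete object with two points is not decidable. This category does not have infinite coproducts.
\end{example}

\section{A necessary condition for the existence of a generic proof}
\label{SecBoolean}

Example~\ref{ExPAsm} shows that Proposition~\ref{PropExtensive} has no finitary version for extensive categories. For toposes there is one, but we need a substitute for the pigeonhole principle. Cantor's theorem only denies that a map ${P\Theta \rightarrow \Theta}$ is monic, whereas we need two particular points that it identifies. These will be found in a Boolean subtopos.

An object $W$ of a Boolean topos, equipped with a linear order, is \emph{well-ordered} if it holds internally that every inhabited subset of $W$ has a least element. We include the proof of the following standard fact, to make plain that it needs neither choice nor infinity.

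\begin{lemma}\label{LemTower}
Let $Y$ be an object in a Boolean topos and let ${g : PY \rightarrow PY}$ satisfy ${A \subseteq g A}$ for all $A$. Let ${T \subseteq PY}$ be the internal intersection of all the subsets of ${PY}$ that are closed under $g$ and under arbitrary unions. Then the following hold internally:
\begin{enumerate}
\item The union $M$ of all the members of $T$ is the only fixed point of $g$ in $T$.
\item $T$ is well-ordered by inclusion.
\item For ${y \in M}$, the set ${A_y = \bigcup \{ A \in T \mid y \notin A \}}$ is in $T$, and ${y \in g A_y \setminus A_y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue in the internal logic, which is classical. Call ${A \in T}$ \emph{extreme} if ${g B \subseteq A}$ for all ${B \in T}$ with ${B \subsetneq A}$. If $A$ is extreme then
\begin{equation}\label{EqDichotomy}
B \subseteq A \quad\text{or}\quad g A \subseteq B
\end{equation}
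for every ${B \in T}$, because the members of $T$ with this property are closed under $g$ and under unions.

Suppose that $A$ is extreme and that ${B \in T}$ satisfies ${B \subsetneq g A}$. Then ${B \subseteq A}$ by \eqref{EqDichotomy}, so ${B = A}$ or ${g B \subseteq A}$. In both cases ${g B \subseteq g A}$, and hence ${g A}$ is extreme. Now suppose that ${B \in T}$ is properly contained in a union of extreme sets. One of them, say $A$, is not contained in $B$. Then ${B \subsetneq A}$ by \eqref{EqDichotomy}, and so ${g B \subseteq A}$. Hence unions of extreme sets are extreme. It follows that all the members of $T$ are extreme, and \eqref{EqDichotomy} shows that $T$ is linearly ordered.

Clearly ${M \in T}$ and ${g M = M}$. If ${A \in T}$ is fixed by $g$ then ${\{ B \in T \mid B \subseteq A \}}$ is closed under $g$ and under unions, so ${A = M}$. This proves the first item.

For the second, let ${U \subseteq T}$ be inhabited and let $A$ be the union of its lower bounds in $T$. This is the greatest lower bound of $U$. If ${A \notin U}$ then ${A \subsetneq B}$, and so ${g A \subseteq B}$, for every ${B \in U}$. Then ${g A = A}$ and ${A = M}$, which contradicts ${A \subsetneq B}$.

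For the third, notice that ${y \notin A_y}$, so ${A_y \neq M}$ and ${g A_y \not\subseteq A_y}$. As ${g A_y \in T}$, the definition of $A_y$ forces ${y \in g A_y}$.
\end{proof}

\begin{lemma}\label{LemPigeonhole}
For every object $\Theta$ in a topos $\calE$ there is an object $K$ with the following property: for every ${t : K \rightarrow \Theta}$ there are points ${k_0, k_1 : 1 \rightarrow K}$ such that
\[ \neg (k_0 = k_1) \qquad\text{and}\qquad \neg\neg (t k_0 = t k_1) \]
hold in $\calE$.
\end{lemma}
\begin{proof}
Let ${\eta : \Theta \rightarrow \Theta'}$ be the reflection of $\Theta$ in the Boolean subtopos $\calE_{\neg\neg}$, and let $K$ be the power object of $\Theta'$ in $\calE_{\neg\neg}$. Given $t$, put ${t' = \eta t : K \rightarrow \Theta'}$ and apply Lemma~\ref{LemTower}, in $\calE_{\neg\neg}$, to ${g A = A \cup \{ t' A \}}$.

The element ${y = t' M}$ is in ${g M = M}$. So ${y \in g A_y \setminus A_y}$, which implies that ${y = t' A_y}$. Both $M$ and $A_y$ are defined without parameters, so they are points ${k_0, k_1 : 1 \rightarrow K}$, and ${t' k_0 = t' k_1}$. As ${y \in M}$ and ${y \notin A_y}$, the equalizer of $k_0$ and $k_1$ in $\calE_{\neg\neg}$ is initial.

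The inclusion ${\calE_{\neg\neg} \rightarrow \calE}$ preserves limits and the initial object, so ${\neg(k_0 = k_1)}$ holds in $\calE$. The kernel pair of $\eta$ is the $\neg\neg$-closure of the diagonal of $\Theta$, so ${\neg\neg(t k_0 = t k_1)}$ also holds.
\end{proof}

The double negation in Lemma~\ref{LemPigeonhole} seems to make it too weak for our purposes. We remove it by running the argument for all truth values at once, and then applying the outcome to the truth value of ${t k_0 = t k_1}$.

\begin{theorem}\label{ThmBoolean}
Every topos with a generic proof is Boolean.
\end{theorem}
\begin{proof}
Let ${\theta : \Theta \rightarrow \Lambda}$ be a generic proof and let $K$ be the object that Lemma~\ref{LemPigeonhole} provides for $\Theta$. We treat elements of $\Omega$ as propositions. Let ${f : K \times \Omega \rightarrow X}$ be the quotient by the equivalence relation
\[ (k, u) \sim (k', u') \qquad\text{if and only if}\qquad u = u' \wedge (k = k' \vee u), \]
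and take $s$ and $e$ for $f$ as in Lemma~\ref{LemRepresentatives}. Equivalence relations are effective and ${f e = f}$, so we may write ${e(k, u) = (\varepsilon(k,u), u)}$, and the following hold internally:
\begin{align}
& \varepsilon(k, u) = k \ \vee \ u, \label{EqA} \\
& \big( u \wedge s(k, u) = s(k', u) \big) \Rightarrow \varepsilon(k, u) = \varepsilon(k', u). \label{EqB}
\end{align}
Let $k_0$ and $k_1$ be the points that Lemma~\ref{LemPigeonhole} provides for ${t = s(-, \top) : K \rightarrow \Theta}$, and let ${d : 1 \rightarrow \Omega}$ be the truth value of ${t k_0 = t k_1}$. We claim that
\begin{equation}\label{EqClaim}
\forall u \in \Omega . \ (u \Rightarrow d) \Rightarrow (u \vee \neg u).
\end{equation}
Assume that ${u \Rightarrow d}$. By \eqref{EqA}, either $u$ holds, and we are done, or else ${\varepsilon(k_0, u) = k_0}$ and ${\varepsilon(k_1, u) = k_1}$. In the second case we prove ${\neg u}$. Indeed, if $u$ holds then ${u = \top}$ and $d$ holds, so
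\[ s(k_0, u) = t k_0 = t k_1 = s(k_1, u). \]
Then \eqref{EqB} gives ${k_0 = k_1}$, which is absurd. This proves \eqref{EqClaim}.

Taking ${u = d}$ in \eqref{EqClaim} we obtain ${d \vee \neg d}$. As ${\neg\neg d}$ holds, so does $d$. But then ${u \Rightarrow d}$ for every $u$, and \eqref{EqClaim} is the law of excluded middle.
\end{proof}

\begin{example}
The effective topos is an exact completion, but its own exact completion is not a topos. Neither is the exact completion of the free topos.
\end{example}

\section{Small violations of choice}
\label{SecSVC}

By a \emph{subquotient} of an object we mean a quotient of one of its subobjects. The next definition transcribes an axiom of \cite{Blass79}.

\begin{definition}
A Boolean topos satisfies \emph{small violations of choice} (SVC) if it has an object $\Theta$ such that every object is a subquotient of ${W \times \Theta}$ for some well-ordered object $W$.
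\end{definition}

\begin{theorem}\label{ThmMain}
For any topos $\calE$ the following are equivalent:
\begin{enumerate}
\item The exact completion $\calE_{\ex}$ is a topos.
\item The topos $\calE$ has a generic proof.
\item The topos $\calE$ is Boolean and satisfies SVC.
\item The topos $\calE$ is Boolean and has an object $\Theta$ such that every object is a subobject of ${W \times \Theta}$ for some well-ordered $W$.
\item There is an object $\Theta$ such that, for every ${f : Y \rightarrow X}$, there is an ${s : Y \rightarrow \Theta}$ for which the epimorphism from $Y$ to the image of ${\twopl{f}{s} : Y \rightarrow X \times \Theta}$ splits.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two items are equivalent by Theorem~\ref{ThmMenni}.

Assume that ${\theta : \Theta \rightarrow \Lambda}$ is a generic proof. Then $\calE$ is Boolean by Theorem~\ref{ThmBoolean}. Given an object $Y$, apply Lemma~\ref{LemRepresentatives} to the projection
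\[ \{ (A, y) \in PY \times Y \mid y \notin A \} \longrightarrow PY. \]
We may write ${e(A, y) = (A, \varepsilon(A, y))}$ with ${\varepsilon(A,y) \notin A}$, and ${\varepsilon(A, y)}$ depends only on $A$ and ${s(A, y)}$. Apply Lemma~\ref{LemTower} to
\[ g A = A \cup \{ \varepsilon(A, y) \mid y \notin A \}. \]
The only fixed point of $g$ is $Y$, so ${M = Y}$. Consider the subobject
\[ R = \{ (A, s(A, y)) \mid A \in T \text{ and } y \notin A \} \subseteq T \times \Theta \]
and the map ${\rho : R \rightarrow Y}$ defined by ${\rho(A, s(A,y)) = \varepsilon(A, y)}$. Every ${z \in Y}$ lies in ${g A_z \setminus A_z}$, so it is of the form ${\varepsilon(A_z, y)}$ with ${A_z \in T}$. Hence $\rho$ is epic. As $T$ is well-ordered, the third item holds.

Assume the third item, and let ${\rho : R \rightarrow Y}$ be epic with ${R \subseteq W \times \Theta}$ and $W$ well-ordered. For ${y \in Y}$, let ${w(y)}$ be the least ${w \in W}$ such that ${\rho(w, x) = y}$ for some ${x \in \Theta}$, and let
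\[ \sigma(y) = \{ x \in \Theta \mid (w(y), x) \in R \text{ and } \rho(w(y), x) = y \}. \]
This set is inhabited, and ${y = \rho(w(y), x)}$ for any $x$ in it. So ${\twopl{w}{\sigma} : Y \rightarrow W \times P\Theta}$ is monic, and the fourth item holds with ${P\Theta}$ in place of $\Theta$.

Assume the fourth item. Given ${f : Y \rightarrow X}$, choose a monomorphism ${\twopl{w}{s} : Y \rightarrow W \times \Theta}$ with $W$ well-ordered, and let $S$ be the image of ${\twopl{f}{s}}$. Each fibre of ${Y \rightarrow S}$ is inhabited, and $w$ is injective on it because $s$ is constant on it. So each fibre has exactly one element at which $w$ is least. This defines a section, and the fifth item holds.

Finally, assume the fifth item. We show that the projection $\theta$ from the membership relation ${\in_{\Theta}}$ to ${P\Theta}$ is a generic proof. Given $f$, take $s$ as in the fifth item, let ${S \subseteq X \times \Theta}$ be the image of ${\twopl{f}{s}}$ and let ${\nu : X \rightarrow P\Theta}$ classify $S$. Then ${\nu^* \theta}$ is the projection ${S \rightarrow X}$. The map $f$ factors through it by construction, and it factors through $f$ by means of the section of ${Y \rightarrow S}$.
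\end{proof}

Notice that the fifth item with ${\Theta = 1}$ says that every epimorphism splits. In this sense, the implication from the fifth item to Booleanness contains Diaconescu's theorem.

\begin{corollary}
The exact completion of the topos of sets of a model of ZF is a topos if and only if the model satisfies Blass's axiom: there is a set $\Theta$ such that every non-empty set is a surjective image of ${\alpha \times \Theta}$ for some ordinal $\alpha$.
\end{corollary}
\begin{proof}
In ZF, every well-ordered set is isomorphic to an ordinal, and a non-empty subquotient of a set is a quotient of it.
\end{proof}

Booleanness alone is not sufficient in Theorem~\ref{ThmMain}.

\begin{example}[Finite $\mathbb{Z}$-sets]
Let $\calE$ be the Boolean topos of finite sets with an action of $\mathbb{Z}$. Finite linear orders are rigid, so the action on a well-ordered object is trivial. For any object $\Theta$ there is an ${n \geq 1}$ that acts trivially on $\Theta$, and hence on every subquotient of ${W \times \Theta}$ with $W$ well-ordered. But $n$ does not act trivially on ${\mathbb{Z}/(n+1)}$. So SVC fails and $\calE_{\ex}$ is not a topos.
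\end{example}

\section{Bounded toposes over Boolean bases}
\label{SecBounded}

Recall that a geometric morphism ${p : \calE \rightarrow \calS}$ is \emph{bounded} if there is an object $B$ in $\calE$ such that every object of $\calE$ is a subquotient of ${p^* I \times B}$ for some $I$ in $\calS$. We need a well-known preservation property of inverse images.

\begin{lemma}\label{LemWellOrders}
If ${p : \calE \rightarrow \calS}$ is a geometric morphism between Boolean toposes and $W$ is well-ordered in $\calS$, then ${p^* W}$ is well-ordered in $\calE$.
\end{lemma}
\begin{proof}
The axioms for strict linear orders are coherent, so ${p^* W}$ is linearly ordered. For a subobject $A$ of a linearly ordered object, put ${\Box A = \{ w \mid \forall v . \ v < w \Rightarrow v \in A \}}$, and call $A$ \emph{inductive} if ${\Box A \subseteq A}$. The internal intersection of all inductive subsets is an inductive subobject. So, in a Boolean topos, a linear order is a well-order if and only if it has no proper inductive subobject.

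Let ${U \subseteq p^* W}$ be inductive. Let ${A \subseteq W}$ be the largest subobject with ${p^* A \subseteq U}$, that is, the pullback of ${p_* U}$ along the unit. The sequent ${w \in \Box A \wedge v < w \vdash v \in A}$ is preserved by $p^*$, so
\[ p^* (\Box A) \subseteq \Box (p^* A) \subseteq \Box U \subseteq U. \]
Hence ${\Box A \subseteq A}$. Then ${A = W}$, and so ${U = p^* W}$.
\end{proof}

\begin{theorem}\label{ThmBounded}
Let ${p : \calE \rightarrow \calS}$ be a bounded geometric morphism and assume that $\calS_{\ex}$ is a topos. Then $\calE_{\ex}$ is a topos if and only if $\calE$ is Boolean.
\end{theorem}
\begin{proof}
One direction follows from Theorem~\ref{ThmBoolean}. For the other, let $\calE$ be Boolean and let $B$ be a bound. By Theorem~\ref{ThmMain}, $\calS$ is Boolean and has an object $\Theta$ witnessing SVC. Each object of $\calE$ is a subquotient of some ${p^* I \times B}$, and $I$ is a subquotient of ${W \times \Theta}$ for some well-ordered $W$. So the given object is a subquotient of ${p^* W \times (p^* \Theta \times B)}$. By Lemma~\ref{LemWellOrders}, ${p^* \Theta \times B}$ witnesses SVC in $\calE$, and Theorem~\ref{ThmMain} applies.
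\end{proof}

\begin{corollary}\label{CorGrothendieck}
For a Grothendieck topos $\calE$ the following are equivalent:
\begin{enumerate}
\item The topos $\calE$ is Boolean.
\item The exact completion $\calE_{\ex}$ is a topos.
\item The exact completion $\calE_{\ex}$ is a Grothendieck topos.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two items are equivalent by Theorem~\ref{ThmBounded} with ${\calS = \Set}$, and the third implies the second. So assume the first two. The topos $\calE_{\ex}$ is locally small, and it is enough to show that it has small coproducts and a generating set \cite[C2.2.8]{elephant}.

The description of the maps out of ${\iota X}$ shows, using choice in $\Set$, that $\iota$ preserves small coproducts. The coproduct of a family of objects ${R_i \rightrightarrows A_i}$ then exists: it is the coequalizer of ${\iota \sum_i R_i \rightrightarrows \iota \sum_i A_i}$.

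Fix a generating set for $\calE$. Any $Y$ in $\calE$ is the union of a family of quotients $Y_{\alpha}$ of generators, indexed by an ordinal. As $\calE$ is Boolean, $Y$ is the coproduct of the differences ${Y_{\alpha} \setminus \bigcup_{\beta < \alpha} Y_{\beta}}$. These are subquotients of generators and, up to isomorphism, there is only a set of such objects. Every object of $\calE_{\ex}$ is a quotient of some ${\iota Y}$, so the images of these subquotients under $\iota$ generate $\calE_{\ex}$.
\end{proof}

The definition of $\calE_{\ex}$ involves all the finite limits of $\calE$. Nevertheless, whenever it is a topos, it classifies a notion that mentions only sums and products.

\begin{proposition}
Let $\calE$ and $\calF$ be Grothendieck toposes with $\calE$ Boolean. Composition with $\iota$ is an equivalence from the category of inverse image functors ${\calE_{\ex} \rightarrow \calF}$ to that of functors ${\calE \rightarrow \calF}$ preserving finite products and small coproducts.
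\end{proposition}
\begin{proof}
As $\iota$ preserves finite products and small coproducts, so does its composite with an inverse image. Conversely, let ${\Psi : \calE \rightarrow \calF}$ preserve finite products and small coproducts. All the objects of $\calE$ are decidable, so $\Psi$ preserves finite limits by Lemma~\ref{LemDecidable}(2). By the universal property of $\calE_{\ex}$, it remains to show that the exact extension $\overline{\Psi}$ of $\Psi$ is an inverse image.

This extension sends ${R \rightrightarrows A}$ to the coequalizer of ${\Psi R \rightrightarrows \Psi A}$. By extensivity, a coproduct of pseudo-equivalence relations in $\calE$ is a pseudo-equivalence relation, and the proof of Corollary~\ref{CorGrothendieck} shows that it is their coproduct in $\calE_{\ex}$. So $\overline{\Psi}$ preserves small coproducts. It then preserves coequalizers too, because the equivalence relation generated by a parallel pair is a countable union of composites of relations. Hence $\overline{\Psi}$ is a cocontinuous and finite-limit preserving functor between Grothendieck toposes.
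\end{proof}

\section{Iterated completions}
\label{SecIterated}

Theorem~\ref{ThmMain} also settles the problem for arbitrary exact categories.

\begin{corollary}\label{CorExact}
If $\calC$ is an exact category then $\calC_{\ex}$ is a topos if and only if $\calC$ is a Boolean topos that satisfies SVC.
\end{corollary}
\begin{proof}
The identity on $\calC$ extends to an exact functor ${\calC_{\ex} \rightarrow \calC}$. It sends ${R \rightrightarrows A}$ to its coequalizer, so it is left adjoint to $\iota$. Hence, if $\calC_{\ex}$ is a topos then $\calC$ is a subtopos of it. The result now follows from Theorem~\ref{ThmMain}.
\end{proof}

One might hope to produce a hierarchy of toposes by completing a topos repeatedly. This only works in the trivial case.

\begin{corollary}
If $\calE$ is a topos then ${(\calE_{\ex})_{\ex}}$ is a topos if and only if every epimorphism in $\calE$ splits. In that case ${\iota : \calE \rightarrow \calE_{\ex}}$ is an equivalence.
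\end{corollary}
\begin{proof}
If epimorphisms split then every pseudo-equivalence relation in $\calE$ is isomorphic, in $\calE_{\ex}$, to the image under $\iota$ of its quotient. So $\iota$ is an equivalence.

Conversely, if ${(\calE_{\ex})_{\ex}}$ is a topos then $\calE_{\ex}$ is a Boolean topos by Corollary~\ref{CorExact}. So the poset reflection of each ${\calE/X}$ is a Boolean algebra. Let ${f : Y \rightarrow X}$ be epic and let ${Z \rightarrow X}$ represent its complement. Their meet ${Y \times_X Z}$ has a map to $0$, so it is initial. As ${Y \times_X Z \rightarrow Z}$ is epic, $Z$ is initial too. Hence $f$ represents the top element, which means that it has a section.
\end{proof}

We do not address here the weaker condition that $\calE_{\ex}$ be well-powered, and it does not imply Booleanness. For instance, in the topos $\Set^{\rightarrow}$, the class of a map into ${X_0 \rightarrow X_1}$ in the poset reflection is determined by a down-closed family of subsets of each fibre, so there is only a set of such classes. Which Grothendieck toposes have a well-powered exact completion?

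\end{document}
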